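\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}
\newcommand{\fL}{\mathfrak L}\newcommand{\fS}{\mathfrak S}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\oW}{\overline{\mathcal W}}\newcommand{\SH}{\mathcal{SH}}
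\newcommand{\bc}{\mathbf c}\newcommand{\br}{\mathbf r}
\newcommand{\BM}{\mathrm{BM}}\newcommand{\sph}{\mathrm{sph}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Yangians and cohomological Hall algebras with symmetrizer]
{Yangians and the cohomological Hall algebras of preprojective algebras with symmetrizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetrizable Cartan matrix $(a_{ij})$, Yang and Zhao constructed an epimorphism from the positive half of the Yangian to the spherical shuffle algebra of a quiver with potential. We prove that it is an isomorphism of $\C[\hbar]$-algebras if and only if $a_{ij}=-1$ or $a_{ji}=-1$ for every edge of the Dynkin diagram. In this case we prove the PBW theorem for the whole Yangian, and we identify its positive half, without localization, with a nilpotent version of the cohomological Hall algebra. The cohomological Hall algebra itself is the positive half precisely in finite type. For every Cartan matrix it is torsion free once $\hbar$ is inverted, but it can have $\hbar$-torsion.
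\end{abstract}
\maketitle

\section{Introduction}
Let $\fg$ be the Kac--Moody algebra of a symmetrizable Cartan matrix $A=(a_{ij})$. The positive half $Y^+_\hbar(\fg)$ of its Yangian is the $\C[\hbar]$-algebra defined by Drinfeld's quadratic and Serre relations. Yang and Zhao \cite{YZ} compared it with the cohomological Hall algebra (COHA) $\cH$ of a quiver with potential, whose Jacobian algebra is the generalized preprojective algebra of Gei{\ss}, Leclerc and Schr\"oer \cite{GLS}. They constructed a homomorphism from $\cH$ to a shuffle algebra $\SH$, and their main theorem provides an epimorphism
\[
\Phi\colon Y^+_\hbar(\fg)\twoheadrightarrow \SH^{\sph}
\]
onto the spherical subalgebra. They left open whether $\Phi$ is injective, and whether $\cH$ is torsion free. This paper answers both questions.

Following \cite{N2}, we call $A$ \emph{strongly symmetrizable} if
\begin{equation}\tag{S}\label{S}
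a_{ij}=-1\ \text{ or }\ a_{ji}=-1\qquad\text{whenever } i\ne j\text{ and }a_{ij}\neq0 .
\end{equation}
This holds in all finite types, in all affine types except $A_1^{(1)}$, and in many indefinite types, including all Dynkin diagrams without multiple edges. We prove the following.
\begin{enumerate}
\item $\Phi$ is an isomorphism if and only if \eqref{S} holds. Otherwise it has a kernel even after inverting $\hbar$ (Theorem~\ref{thm:main}).
\item Under \eqref{S}, the Yangian $Y_\hbar(\fg)$ is free over $\C[\hbar]$ and has a triangular decomposition (Corollary~\ref{cor:PBW}). The character of $Y^+_\hbar(\fg)$ is determined by a fermionic formula.
\item Under \eqref{S}, $Y^+_\hbar(\fg)$ is isomorphic to the COHA $\cH^+$ of representations on which the non-loop arrows act nilpotently. The algebra $\cH$ is spherically generated if and only if $A$ has finite type, and then $\cH\cong Y^+_\hbar(\fg)$ (Theorem~\ref{thm:coha}).
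\item For every $A$, the algebra $\cH[\hbar^{-1}]$ is torsion free (Theorem~\ref{thm:torsion}). The algebra $\cH$ has torsion already in type $D_3^{(2)}$ (Example~\ref{ex:torsion}).
\end{enumerate}

The injectivity of $\Phi$ was known in finite simply laced type \cite{YZ}, for the other classical types and $G_2$ \cite{HT}, and in untwisted symmetric affine types \cite{YZ2}; see also \cite{GRW} for the affine PBW theorem. The closest general result is due to Negu\c t and concerns quantum loop algebras over the field $\C(q)$. Under \eqref{S}, he proved that the shuffle algebra is cut out by wheel conditions and that the Serre relations suffice \cite[\S3.25]{N2}. For symmetric $A$ with multiple edges he found the additional relations \cite{N1}. Our Theorem~\ref{thm:sph} is the rational counterpart of his description by wheel conditions. Such a statement says nothing about the $\hbar$-torsion of the Yangian, and excluding this torsion is the main point of (1) and (2). To our knowledge, these are new in the non-simply laced affine and in the indefinite types.

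On the geometric side, nilpotent COHAs of ordinary preprojective algebras were studied in \cite{SV}, and compared with affine Yangians in \cite{DPSSV}. With a symmetrizer, an epimorphism from $Y^+_\hbar(\fg)$ onto a spherical nilpotent COHA is constructed in \cite[Appendix~A]{COZZ}, and torsion freeness is noted as unknown in the $K$-theoretic setting in \cite{VV}. For quivers without symmetrizer, Jindal and Negu\c t \cite{JN} describe the loop-nilpotent COHA as a shuffle algebra, and Muthiah and Weekes \cite{MW} obtain that algebra from zastava spaces. Theorem~\ref{thm:wheel} is a version of the result of \cite{JN} with symmetrizer. The generators used in \cite{MW} do not suffice in that setting, as is pointed out there, so we argue by comparing characters.

The proof of (1) goes as follows. The loop-nilpotent COHA shows that every polynomial satisfying the wheel conditions at $\hbar=0$ deforms to one satisfying them for all $\hbar$. The deformed polynomials define functionals on $Y^+_\hbar(\fg)$ which factor through $\Phi$, and modulo $\hbar$ these functionals separate points. We use the functional realization and the filtration of Feigin and Stoyanovsky \cite{FS} (see also \cite{AK}), and the pairing of Enriquez \cite{E}. For (3) we use cohomological integrality and hyperbolic localization, which are recalled in Appendix~\ref{app}. The duality between two nilpotency conditions that appears there is modeled on \cite{BSV}.

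\section{The cohomological Hall algebra}
In this section we recall the quiver with potential of \cite{YZ}, and define two nilpotent versions of its COHA. Cohomology has complex coefficients throughout.

\subsection{The quiver with potential of a Cartan matrix}
Let $I=\{1,\dots,n\}$, and fix positive integers $d_i$ such that $b_{ij}:=d_ia_{ij}$ is symmetric. Write $i\sim j$ if $i\ne j$ and $a_{ij}\ne0$. In this case put $n_{ij}=\gcd(|a_{ij}|,|a_{ji}|)$ and $l_{ij}=|a_{ij}|/n_{ij}$. The quiver $Q$ has $n_{ij}$ arrows $h\colon i\to j$ whenever $i\sim j$ and $i<j$. The quiver $\widehat Q$ has in addition the reversed arrows $h^*$ and a loop $B_i$ at each vertex. Its potential is
\[
W=\sum_{h\colon i\to j}\big(B_j^{l_{ji}}hh^*-B_i^{l_{ij}}h^*h\big).
\]
The relations of the Jacobian algebra $\Jac$ include
\begin{equation}\label{eq:comm}
aB_i^{l_{ij}}=B_j^{l_{ji}}a\qquad\text{for each arrow $a\colon i\to j$ of $\widehat Q$ with $i\ne j$.}
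\end{equation}

The torus $\cD=\C^\times$, with equivariant parameter $\hbar/2$, acts as in \cite[Example~2.1]{YZ} and preserves $W$. The loop $B_i$ has weight $-2d_i$. The $k$-th arrow $h\colon i\to j$ has weight $(n_{ij}+2-2k)d_il_{ij}$, and its reverse has weight $(2k-n_{ij})d_il_{ij}$. Under \eqref{S} we have
\begin{equation}\label{eq:S}
n_{ij}=1,\qquad l_{ij}=|a_{ij}|,\qquad |b_{ij}|<d_i+d_j\qquad (i\sim j),
\end{equation}
and every arrow $i\to j$ of $\widehat Q$, loops included, has weight $-b_{ij}$.

\subsection{The COHA and its nilpotent versions}
For $v\in\N^I$, put $|v|=\sum v^i$ and $G_v=\prod\GL_{v^i}$. Let $M_v$ be the representation space of $\widehat Q$, and $X_v=M_v/\!\!/G_v$. The coordinate ring of $X_v$ is generated by traces of cycles \cite{LP}. Let $C_v\subset X_v$ be the image of the critical locus of $\tr W$; it is closed. Let $\varphi$ be the vanishing cycle complex of $\tr W$, shifted to be perverse on the stack $M_v/G_v$.

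Let $M_v^-\subset M_v$ be the locus where all $B_i$ are nilpotent. Let $M_v^+$ be the locus where every cycle containing a non-loop arrow has trace zero; equivalently, all $h,h^*$ vanish on each composition factor. These loci define Serre subcategories, and are the preimages of closed subsets $X_v^\pm\subset X_v$. Put
\[
\cH_v=H_{c,G_v\times\cD}(M_v,\varphi)^\vee,\qquad
\cH^\pm_v=H_{c,G_v\times\cD}(M^\pm_v,\varphi)^\vee .
\]
The direct sums $\cH$, $\cH^\pm$ over $v$ are algebras, and the natural maps $\cH^\pm\to\cH$ are homomorphisms \cite{KS,D}. We always twist the product by the sign of \cite[\S4.2]{YZ}. By \emph{degree} we mean half of the cohomological degree. The product preserves it, since $\widehat Q$ is symmetric. We write $\ch V=\sum_k q^k\dim V_k$ for a graded vector space $V$.

Write $\fg_v\times E_v$ for the space of pairs $(B,h^*)$. Let $J_v\subset\fg_v\times E_v$ be defined by the relations \eqref{eq:comm} for the arrows $h^*$, and let $J_v^-\subset J_v$ be the locus where $B$ is nilpotent. Dimensional reduction \cite[Appendix~A]{D} gives compatible isomorphisms
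\[
\cH_v\cong H^{\BM}_{G_v\times\cD}(J_v),\qquad \cH^-_v\cong H^{\BM}_{G_v\times\cD}(J^-_v),
\]
and likewise without $\cD$. The class of a $k$-dimensional subvariety has degree $\dim G_v-k$.

\begin{lemma}\label{lem:loc}
If $X_v^\pm$ contains all the $\cD$-fixed points of $C_v$, then $\cH_v^\pm[\hbar^{-1}]\cong\cH_v[\hbar^{-1}]$. The hypothesis always holds for $X_v^-$.
\end{lemma}
\begin{proof}
The third term of the long exact sequence is a module over $H^*_\cD(C_v\setminus X^\pm_v)$. In this ring $\hbar$ is nilpotent, because all stabilizers are finite. The last assertion holds because $\tr B_i^k$ has nonzero weight for $k\ge1$.
\end{proof}

\section{The shuffle algebra}
In this section we describe $\cH^-$ by wheel conditions, and show that after inverting $\hbar$ it coincides with the spherical shuffle algebra when \eqref{S} holds.

\subsection{The definition}
Let $P=P_v=\{(i,k):1\le k\le v^i\}$. We call $i$ the \emph{color} of $(i,k)$, and write $b_{\alpha\beta}=b_{ij}$ if $\alpha,\beta\in P$ have colors $i,j$. The group $\fS_v=\prod\fS_{v^i}$ permutes variables $\lambda_\alpha$, $\alpha\in P$. Put $\Lambda_v=\C[\lambda]^{\fS_v}$ and $\SH_v=\Lambda_v[\hbar]=H^*_{G_v\times\cD}(\mathrm{pt})$. Define
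\[
\zeta_{\alpha\beta}=1+\frac{b_{\alpha\beta}\hbar/2}{\lambda_\alpha-\lambda_\beta},\quad
\Delta_v=\prod(\lambda_\beta-\lambda_\alpha),\quad
\Xi_v=\prod\prod_{k=1}^{n_{ij}-1}\Big(\lambda_\beta-\lambda_\alpha+(n_{ij}-2k)d_il_{ij}\frac\hbar2\Big).
\]
The unindexed products run over all $\alpha,\beta$ whose colors $i,j$ satisfy $i\sim j$ and $i<j$. The sign-twisted shuffle product of \cite[\S4.2]{YZ} on $\SH=\bigoplus\SH_v$ can be written as
\[
\frac{F\star G}{\Xi_v\Delta_v}=\sum_{P=P'\sqcup P''}
\frac{F}{\Xi_{v'}\Delta_{v'}}(\lambda_{P'})\,\frac{G}{\Xi_{v''}\Delta_{v''}}(\lambda_{P''})
\prod_{\alpha\in P',\,\beta\in P''}\zeta_{\alpha\beta},
\]
where $P'$ and $P''$ have weights $v'$ and $v''$. We grade $\SH_v$ by the degree of $F/\Xi_v\Delta_v$. By \cite[Theorem~3.2]{YZ}, pushforward along $J_v\subset\fg_v\times E_v$ is a homomorphism of graded algebras $\iota\colon\cH\to\SH$. It is bijective on the pieces $\cH_{e_i}$, and their images generate $\SH^{\sph}$ by definition.

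Let $\cF$ be the free $\C[\hbar]$-algebra on $x_{i,r}$ ($i\in I$, $r\ge0$), of weight $e_i$ and degree $r$. For a total order $\alpha_1<\dots<\alpha_m$ on $P$, with colors $i_1,\dots,i_m$, write
\[
\lambda^{\br}e_<=x_{i_1,r_{\alpha_1}}\cdots x_{i_m,r_{\alpha_m}}.
\]
This identifies $\cF_v$ with the $\fS_v$-coinvariants of $\bigoplus_<\C[\hbar][\lambda]e_<$, a finitely generated $\SH_v$-module. Let $\omega_{\alpha\beta}$ be $\zeta_{\alpha\beta}$ times the factor of $\Delta_v$ involving $\alpha$ and $\beta$, if there is one. Put $\zeta_<=\prod_{\alpha<\beta}\zeta_{\alpha\beta}$ and $\omega_<=\prod_{\alpha<\beta}\omega_{\alpha\beta}=\Delta_v\zeta_<$. The homomorphism $\cF\to\SH$, $x_{i,r}\mapsto\lambda_{(i,1)}^r$, is given on $\cF_v$ by $\Xi_v\Psi$, where
\[
\Psi(fe_<)=\sum_{\sigma\in\fS_v}\sigma(f\omega_<).
\]
The map $\Psi$ is $\SH_v$-linear. Put $\cK_v=\ker\Psi$ and $\cI_v=\Psi(\cF_v)$. Under \eqref{S} we have $\Xi_v=1$, so that $\cI_v=\SH_v^{\sph}$.

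\subsection{The COHA and the wheel conditions}
A \emph{multipartition} $\mu\vdash v$ is a tuple of partitions $\mu^i$ of the $v^i$. We use the same letter $s$ for a part and for its size, and attach a variable $y_s$ to each part. Let $\fS_\mu$ permute the parts of equal color and size, and put $p_\mu(q)=\ch\C[y]^{\fS_\mu}$.

\begin{theorem}\label{thm:torsion}
For every $A$, the map $\cH_v^-\to\SH_v$ is injective, with image in $\hbar^{|v|}\SH_v$. An element of $\cH_v$ is torsion over $\SH_v$ if and only if it is killed by a power of $\hbar$, and these elements form the kernel of $\iota$.
\end{theorem}
\begin{proof}
Let $\cN\subset\fg_v$ be the nilpotent cone, with orbits $O_\mu$, $\mu\vdash v$. The part $J_\mu$ of $J_v^-$ over $O_\mu$ is a vector subbundle of $O_\mu\times E_v$. The stabilizer in $G_v\times\cD$ of a point of $O_\mu$ has reductive part $\prod\GL_{m}\times\cD$, where $m$ runs over the multiplicities of the parts. Hence $J_\mu$ and $O_\mu\times E_v$ both have equivariant Borel--Moore homology $\C[\hbar][y]^{\fS_\mu}$, which is even.

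The stratification by orbits therefore filters the homology of $J_v^-$ and of $\cN\times E_v$ with these subquotients. On a subquotient, pushforward is multiplication by the Euler class of $(O_\mu\times E_v)/J_\mu$. This class is a product of weights $y_s-y_{s'}+c\hbar$ with $s,s'$ of different colors, so it is nonzero. Thus $\cH_v^-$ embeds in $H^{\BM}_{G_v\times\cD}(\cN\times E_v)$.

The cone $\cN$ is an equivariantly contractible rational homology manifold \cite{BM}. So the last module is free over $\SH_v$ on the fundamental class. As $\cN$ is the complete intersection $\tr B_i^k=0$ ($1\le k\le v^i$), this class maps to a nonzero scalar multiple of $\hbar^{|v|}$. This proves the first assertion. The second follows from it and Lemma~\ref{lem:loc}.
\end{proof}

\begin{example}\label{ex:torsion}
Take $(d_1,d_2,d_3)=(1,2,1)$, $b_{12}=b_{23}=-2$ and $b_{13}=0$, which is type $D_3^{(2)}$. For $v=(1,1,1)$, the variety $J_v\subset\C^5$ is given by $h_1^*(B_1^2-B_2)=h_2^*(B_3^2-B_2)=0$. It has dimension $3$, and $J_\pm=\{B_2=B_1^2,\ B_3=\pm B_1\}$ are two of its components. Hence $[J_+]-[J_-]\ne0$ in $\cH_v$. These components are complete intersections with equations of the same weights, so $\iota([J_+]-[J_-])=0$. Thus $\cH_v$ has torsion.
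\end{example}

For the rest of this subsection assume \eqref{S}. Let $\cW_v\subset\SH_v$ be the ideal of polynomials which satisfy the \emph{wheel conditions}: for all $i\sim j$, with $l=|a_{ij}|$, they vanish when
\begin{equation}\label{eq:wheel}
\lambda_{(i,k+1)}=y+kd_i\hbar\quad(0\le k\le l),\qquad \lambda_{(j,1)}=y+ld_i\hbar/2 .
\end{equation}
The condition is empty if there are too few variables. Let $\oW_v\subset\Lambda_v$ be defined by the same conditions with $\hbar=0$. Since $\hbar F\in\cW_v$ implies $F\in\cW_v$, we have an inclusion $\cW_v/\hbar\cW_v\subset\oW_v$. Put
\[
\kappa(\mu)=\sum_i\sum_{s,s'\in\mu^i}\min(s,s')-\sum_{i<j}\ \sum_{s\in\mu^i,\,s'\in\mu^j}\min(|a_{ji}|s,\,|a_{ij}|s'),
\qquad f_v(q)=\sum_{\mu\vdash v}q^{\kappa(\mu)}p_\mu(q).
\]

\begin{theorem}\label{thm:wheel}
Assume \eqref{S}. Then $\iota(\cH_v)\subset\cW_v$, and $\cH_v^-$ maps isomorphically onto $\hbar^{|v|}\cW_v$. Moreover
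\[
\cW_v/\hbar\cW_v=\oW_v,\qquad \ch\oW_v=q^{-|v|}f_v(q).
\]
\end{theorem}
\begin{proof}
The first inclusion is proved by the argument of \cite{Zh}. Choose basis vectors $w_0,\dots,w_l$ of color $i$ and $w$ of color $j$. Put $B_iw_k=w_{k+1}$ for $k<l$. Put $h^*w=w_0$ or $h^*w_l=w$, according to the direction of $h^*$, and let all other matrix entries be zero. This point lies outside $J_v$, and is fixed by a torus whose Lie algebra is the subspace \eqref{eq:wheel}. A class supported on $J_v$ restricts to zero there.

Next we compute $\dim J_\mu$. The centralizer of $B$ has dimension equal to the first sum in $\kappa(\mu)$. Let $i\sim j$, say with $|a_{ji}|=1$ and $|a_{ij}|=l$. A Jordan block of $B_i$ of size $s$ splits under $B_i^l$ into $l$ blocks of sizes $s_k\in\{\lfloor s/l\rfloor,\lceil s/l\rceil\}$. The intertwiners between it and a block of $B_j$ of size $s'$, in either direction, form a space of dimension $\sum_k\min(s_k,s')=\min(s,ls')$. Hence $\dim J_\mu=\dim G_v-\kappa(\mu)$. The stratification in the preceding proof now gives
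\begin{equation}\label{eq:chH}
\ch H^{\BM}_{G_v}(J_v^-)=f_v(q),\qquad \ch\cH_v^-=f_v(q)/(1-q).
\end{equation}
By Theorem~\ref{thm:torsion}, $\cH_v^-$ embeds in $\hbar^{|v|}\cW_v$. Therefore, coefficientwise,
\[
q^{-|v|}f_v\le\ch(\cW_v/\hbar\cW_v)\le\ch\oW_v ,
\]
where for the first inequality we compare after dividing by $1-q$. It suffices to prove $\ch\oW_v\le q^{-|v|}f_v$. Indeed, this gives
\[
\ch\cH^-_v\le q^{|v|}\ch\cW_v\le q^{|v|}\ch\oW_v/(1-q)\le f_v/(1-q),
\]
so equality holds throughout, and all the assertions follow.

Let $\spe_\mu\colon\Lambda_v\to\C[y]^{\fS_\mu}$ set $s$ variables of the appropriate color equal to $y_s$, for each part $s$. Order multipartitions lexicographically, comparing first $\mu^1$, then $\mu^2$, and so on. Let $F\in\oW_v$ satisfy $\spe_{\mu'}F=0$ for all $\mu'>\mu$. We find two kinds of factors of $\spe_\mu F$.

First let $s_1\ge s_2\ge\cdots$ be the parts of $\mu^i$. Specialize only the colors before $i$ and the parts $s_1,\dots,s_k$, and let $\lambda$ be a remaining variable of color $i$. Setting $\lambda=y_{s_k}$ gives the specialization for a larger multipartition, hence zero. By the symmetry of $F$, the $\lambda$-derivative at $\lambda=y_{s_k}$ is $1/(s_k+1)$ times the $y_{s_k}$-derivative of this zero function. So $(\lambda-y_{s_k})^2$ is a factor, for every such $\lambda$. Thus $(y_s-y_{s'})^{2\min(s,s')}$ divides $\spe_\mu F$ for distinct parts $s,s'$ of $\mu^i$.

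Next let $s\in\mu^i$ and $s'\in\mu^j$ with $i\sim j$. Let $\lambda_1,\dots,\lambda_s$ be the variables of the part $s$, and $\lambda$ a variable of color $j$. The polynomial $F$ vanishes when any $|a_{ij}|+1$ of the differences $\lambda_k-\lambda$ vanish. So each monomial of $F$, written in these differences and the remaining variables, involves at least $s-|a_{ij}|$ of the differences. Applying this to each variable $\lambda$ of the part $s'$, we see that $\spe_\mu F$ vanishes along $y_s=y_{s'}$ to order at least $s'(s-|a_{ij}|)$. Exchanging $i$ and $j$, the order is at least $ss'-\min(|a_{ji}|s,|a_{ij}|s')$, which is nonnegative by \eqref{S}.

The product of these factors is $\fS_\mu$-invariant, of polynomial degree $\kappa(\mu)-|v|+\deg\Delta_v$. For the smallest $\mu$ the map $\spe_\mu$ is injective. So the kernels of the specializations filter $\oW_v$, with subquotients of character at most $q^{\kappa(\mu)-|v|}p_\mu(q)$.
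\end{proof}

\subsection{Local form of the shuffle product}\label{ss:local}
In this subsection put $\hbar=2$. Let $\Gamma$ be the quiver with vertex set $I\times\C$ and an arrow $(i,c)\to(j,c+b_{ij})$ whenever $b_{ij}\ne0$. It has no loops and no $2$-cycles.

Fix $\bc=(c_\alpha)\in\C^P$, with stabilizer $\fS_\bc\subset\fS_v$. An element $\alpha$ of color $i$ \emph{sits at} the vertex $(i,c_\alpha)$. We write $\alpha\to\beta$ if there is an arrow between the corresponding vertices. Put $u_\alpha=\lambda_\alpha-c_\alpha$ and $\cO=\C[[u_\alpha]]$. Completing at the image of $\bc$ turns $\Lambda_v$ into $\cO^{\fS_\bc}$, turns $\cF_v$ into the $\fS_\bc$-coinvariants of $\bigoplus_<\cO e_<$, and turns $\Psi$ into
\[
fe_<\mapsto\sum_{\sigma\in\fS_\bc}\sigma(f\omega_<).
\]
Up to a unit of $\cO$,
\begin{equation}\label{eq:omega}
\omega_{\alpha\beta}=
\begin{cases}
u_\alpha-u_\beta&\text{if }\alpha\to\beta,\\
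(u_\alpha-u_\beta)^{-1}&\text{if $\alpha$ and $\beta$ sit at the same vertex},\\
1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:sph}
Under \eqref{S}, we have $\cW_v[\hbar^{-1}]=\cI_v[\hbar^{-1}]$.
\end{theorem}
\begin{proof}
Both ideals are homogeneous, and $\cI_v\subset\iota(\cH_v)\subset\cW_v$. So we may put $\hbar=2$ and complete at a point $\bc$. Call a cycle $\beta\to\alpha_0\to\dots\to\alpha_l\to\beta$ a \emph{wheel} if the $\alpha_k$ have color $i$, the element $\beta$ has color $j\sim i$, and $l=|a_{ij}|$. Let $F\in\cO^{\fS_\bc}$ vanish whenever the variables $u$ along a wheel are set equal. We show that $F$ lies in the completion $\widehat\cI$. The method is a triangularity argument for ordered products, similar to \cite{R}.

A \emph{line} is a set $\{i\}\times(c+2d_i\Z)$, ordered along its arrows. A \emph{segment} is a nonempty finite interval in a line, and its first vertex is its \emph{head}. A \emph{string} is a path $\alpha_1\to\dots\to\alpha_k$ in $P$ of a single color, and its \emph{type} is the segment it occupies. For a partition $\pi$ of $P$ into strings, let $\spe_\pi$ substitute $u_\alpha=y_s$ for all $\alpha\in s\in\pi$. For a segment $T$, let $r_\pi(T)$ be the number of strings of $\pi$ whose type contains $T$. By inclusion--exclusion, the function $r_\pi$ determines $\pi$ up to $\fS_\bc$. Put
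\[
N(\pi)=\sum_Tr_\pi(T)=\sum_{s\in\pi}\binom{|s|+1}{2}.
\]

Suppose $F\ne0$, and take $\pi$ with $N(\pi)$ maximal subject to $\spe_\pi F\ne0$. We construct $G\in\widehat\cI$ with $\spe_\pi G=\spe_\pi F$, such that $\spe_{\pi'}G=0$ whenever $N(\pi')\ge N(\pi)$ and $\pi'\notin\fS_\bc\pi$. Subtracting such elements, one for each orbit, lowers the maximum. This proves the theorem by induction.

\smallskip\noindent\emph{Step 1: the ordered product.}
List the distinct types $T_1,\dots,T_k$ of $\pi$ so that $\operatorname{Re}c-d_i$ is weakly increasing, where $(i,c)$ is the head. In case of a tie, put shorter segments first. Let $P_r$ be the union of the strings of type $T_r$. Let $g\in\C[[y_s]]$ be symmetric in strings of equal type, and regard it as a series in the variables $u_\alpha$ of the first elements of the strings. Define
\[
G=\sum_{\sigma}\sigma\Big(g\prod_{r<r'}\ \prod_{\alpha\in P_r,\,\beta\in P_{r'}}\omega_{\alpha\beta}\Big),
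\]
where $\sigma$ runs over $\fS_\bc$ modulo the stabilizer of $(P_1,\dots,P_k)$. For $m$ variables of one color, $\sum_<\omega_<=m!$, since this sum has no poles and has degree zero. Hence $G$ is a nonzero scalar multiple of $\sum\Psi(ge_<)$, the sum being over the orders with $P_1<\dots<P_k$. So $G\in\widehat\cI$.

\smallskip\noindent\emph{Step 2: triangularity.}
Elements at the same vertex lie in different strings, so $\spe_{\pi'}$ can be applied to $G$ term by term. Put $P'_r=\sigma(P_r)$. By \eqref{eq:omega}, the term of $\sigma$ survives only if the index $r$ of the block $P'_r$ is weakly decreasing along each string of $\pi'$.

Suppose it is, and let $T=[t,t']$ be a segment. Consider a string of $\pi'$ whose type contains $T$. Its elements at $t$ and $t'$ lie in blocks $P'_r$ and $P'_{r'}$ with $r'\le r$. Then $\operatorname{head}T_{r'}\le\operatorname{head}T_r\le t$ and $t'\in T_{r'}$, so $T\subset T_{r'}$. The blocks $P'_{r'}$ with $T\subset T_{r'}$ contain exactly $r_\pi(T)$ elements at $t'$. Thus $r_{\pi'}\le r_\pi$, which gives the required vanishing.

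If $\pi'=\pi$, then $P'_r=P_r$ for all $r$, by induction on $r$. Indeed, take an element of $P'_r$ at the head of $T_r$. It lies in a string $s$ of type $T_{r'}$ with $r'\ge r$. By the choice of the order, it is the first element of $s$, and $T_r\subset T_{r'}$. By monotonicity and the induction hypothesis, $s\subset P'_r$, so $T_{r'}=T_r$. Counting elements gives $P'_r=P_r$.

Write $s\prec s'$ if the type of $s$ precedes that of $s'$. We conclude that
\[
\spe_\pi G=g\cdot\varepsilon\prod_{s\prec s'}(y_s-y_{s'})^{e(s,s')},
\]
where $\varepsilon$ is a unit independent of $g$, and $e(s,s')$ is the number of arrows from $s$ to $s'$ minus the number of vertices common to their types. The factor multiplying $g$ is symmetric in strings of equal type.

\smallskip\noindent\emph{Step 3: divisibility.}
It remains to show, for $s\prec s'$, that $e(s,s')\ge0$ and that $(y_s-y_{s'})^{e(s,s')}$ divides $\spe_\pi F$. We have $e(s,s')=0$ unless the strings lie on one line or have adjacent colors.

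On one line, number the vertices consecutively, and let the types be $[a,b]$ and $[a',b']$. Either $a<a'$, or $a=a'$ and $b<b'$. We find $e(s,s')=1$ if $a<a'\le b+1\le b'$, and $e(s,s')=0$ otherwise. In the first case $s\cup s'$ can be divided into strings of types $[a,b']$ and $[a',b]$, the latter possibly empty. This increases $N$, so $\spe_\pi F$ vanishes at $y_s=y_{s'}$.

Now let $s,s'$ have colors $i\sim j$ and heads $(i,c)$, $(j,c')$, and put $l=|a_{ij}|$. Let $\alpha\to\beta$ with $\alpha\in s$ and $\beta\in s'$, and write $c_\alpha=c+2d_im$. Since $s\prec s'$,
\[
\operatorname{Re}c+2d_im-ld_i=\operatorname{Re}c_\beta\ge\operatorname{Re}c'\ge\operatorname{Re}c-d_i+d_j .
\]
By \eqref{eq:S} we have $d_j>(l-1)d_i$. Hence $2d_im>2(l-1)d_i$, that is, $m\ge l$. So $\beta$, together with $\alpha$ and its $l$ predecessors in $s$, forms a wheel. After specializing the variables of $s$ alone, $F$ is therefore divisible by $y_s-u_\beta$. There are $e(s,s')$ distinct such $\beta$, and the divisibility follows.
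\end{proof}

\subsection{The pairing}
Let $\Pi=\prod_{\alpha\in P}\lambda_\alpha$. For an order $\alpha_1<\dots<\alpha_m$, let $\CT_<$ denote the constant term in $\lambda$ of the expansion in the region $|\lambda_{\alpha_1}|\gg\dots\gg|\lambda_{\alpha_m}|\gg|\hbar|$. Write $>$ for the opposite order. Define a $\C[\hbar]$-bilinear pairing
\[
\cF_v[\Pi^{-1}]\times\SH_v[\Pi^{-1}]\to\C[\hbar],\qquad
\langle fe_<,F\rangle=\CT_<\big(fF/\omega_>\big).
\]
Its values are polynomials by homogeneity. Its reduction modulo $\hbar$ is
\[
\langle fe_<,F\rangle_0=\CT_<(fF/\Delta_v).
\]

\begin{lemma}\label{lem:pair}
Assume \eqref{S}. If $y\in\cK_v$ and $\bar y$ is its reduction modulo $\hbar$, then $\langle\bar y,F\rangle_0=0$ for all $F\in\oW_v[\Pi^{-1}]$.
\end{lemma}
\begin{proof}
For two orders $<$ and $<'$, the ratio $\omega_{<'}/\omega_>$ is the product of the $\zeta_{\alpha\beta}/\zeta_{\beta\alpha}$ over the pairs with $\alpha<\beta$ and $\alpha<'\beta$. This product and its expansion are unchanged when the two orders are exchanged. Summing over $\fS_v$ gives
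\[
\langle y,\Psi(y')\rangle=\langle y',\Psi(y)\rangle\qquad\text{for all }y,y'\in\cF_v[\Pi^{-1}].
\]
So $y\in\cK_v$ is orthogonal to $\cI_v[\Pi^{-1}]$. By Theorem~\ref{thm:sph}, it is orthogonal to $\cW_v[\Pi^{-1}]$. By Theorem~\ref{thm:wheel}, this space maps onto $\oW_v[\Pi^{-1}]$.
\end{proof}

\section{The Yangian and its classical limit}
In this section we show that the functionals $\langle\,\cdot\,,F\rangle_0$ separate the points of the Yangian modulo $\hbar$, and we compute the character of this quotient.

\subsection{The Yangian}
The algebra $Y^+=Y^+_\hbar(\fg)$ is the quotient of $\cF$ by the relations
\begin{gather}
[x_{i,r+1},x_{j,s}]-[x_{i,r},x_{j,s+1}]=\tfrac12b_{ij}\hbar\,(x_{i,r}x_{j,s}+x_{j,s}x_{i,r}),\tag{Y1}\label{Y1}\\
\sum_{\sigma\in\fS_m}[x_{i,r_{\sigma(1)}},[\cdots,[x_{i,r_{\sigma(m)}},x_{j,s}]\cdots]]=0\qquad(i\ne j,\ m=1-a_{ij}).\tag{Y2}\label{Y2}
\end{gather}
By \cite[Theorem~5.1]{YZ}, they lie in $\cK=\bigoplus\cK_v$, and the induced map is $\Phi$.

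We call \eqref{Y1}, and \eqref{Y2} for $a_{ij}=0$, the \emph{quadratic relations}. Let $\alpha<\beta$ be consecutive in an order $<$, and let $<'$ exchange them. In $\cF_v$ the quadratic relations are spanned by the polynomial multiples of
\begin{equation}\label{eq:quad}
(\lambda_\alpha-\lambda_\beta-b_{\alpha\beta}\hbar/2)e_<-(\lambda_\alpha-\lambda_\beta+b_{\alpha\beta}\hbar/2)e_{<'},
\end{equation}
and of $e_<-e_{<'}$ if $b_{\alpha\beta}=0$. The relations \eqref{Y2} are nested brackets multiplied by polynomials symmetric in $m$ variables of color $i$. Hence the ideal of relations is stable under $\SH_v$ and under $\partial=\sum_\alpha\partial/\partial\lambda_\alpha$.

\subsection{The current algebra and its dual}
Let $\ft$ be the Lie algebra defined by \eqref{Y1} and \eqref{Y2} at $\hbar=0$, so that $Y^+/\hbar Y^+=U(\ft)$. Let $\fL$ be defined in the same way, with generators $x_{i,r}$ for all $r\in\Z$. Multiplication by $\Pi$ raises every index $r$ by one, so $U(\fL)_v=U(\ft)_v[\Pi^{-1}]$. In both Lie algebras $[x_{i,r},x_{i,s}]=0$, since this bracket is antisymmetric and depends only on $r+s$.

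\begin{lemma}\label{lem:Pi}
The map $U(\ft)\to U(\fL)$ is injective.
\end{lemma}
\begin{proof}
The $\Pi$-power torsion of $U(\ft)_v$ is stable under the locally nilpotent operator $\partial$. If it is nonzero, it contains some $y\ne0$ with $\partial y=0$ and $\Pi^ky=0$. Applying $\partial^{k|v|}$ gives $(k|v|)!\,y=0$, a contradiction.
\end{proof}

Let $\fL_{\ge k}$ be the subalgebra of $\fL$ spanned by the homogeneous elements whose weight $w$ and degree $r$ satisfy $r\ge k|w|$.

\begin{proposition}\label{prop:dual}
Every homogeneous functional $\ell$ on $U(\fL)_v$ which vanishes on the left ideal $U(\fL)\fL_{\ge k}$, for some $k$, equals $\langle\,\cdot\,,F\rangle_0$ for some $F\in\oW_v[\Pi^{-1}]$. These functionals separate the points of $U(\fL)_v$.
\end{proposition}
\begin{proof}
Choose a homogeneous basis of $\fL$, ordered by increasing $r/|w|$. By the PBW theorem, $U(\fL)\fL_{\ge k}$ is spanned by the ordered monomials with a factor in $\fL_{\ge k}$. So these ideals have zero intersection, which proves the last assertion. It also follows that $U(\fL)\fL_{\ge k}$ contains every element of weight $w\ne0$ and degree at least $k|w|$.

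Put $\ell_<=\sum_{\br\in\Z^P}\ell(\lambda^\br e_<)\lambda^{-\br}$, for an order $\alpha_1<\dots<\alpha_m$. In this homogeneous series, the total exponent of each final set of variables $\lambda_{\alpha_a},\dots,\lambda_{\alpha_m}$ is bounded below. So $\ell_<$ is a monomial times a power series in the ratios $\lambda_{\alpha_{a+1}}/\lambda_{\alpha_a}$.

The quadratic relations, together with $[x_{i,r},x_{i,s}]=0$, show that $F=\Delta_v\ell_<$ does not depend on the order. Thus $F$ is symmetric. Placing each variable last in turn, we see that all exponents in $F$ are bounded below. Being homogeneous, $F$ is a Laurent polynomial. Hence $\ell_<$ is the expansion of $F/\Delta_v$, that is, $\ell=\langle\,\cdot\,,F\rangle_0$.

Let $\gamma_0,\dots,\gamma_l$ have color $i$ and $\beta$ have color $j\sim i$, where $l=|a_{ij}|$. Since the $x_{i,r}$ commute, each summand of \eqref{Y2} vanishes. Multiply such a nested bracket on the right by the remaining generators, in a fixed order, and apply $\ell$. We obtain a vanishing alternating sum of $2^{l+1}$ series $\ell_<$, in which each $\gamma_a$ is placed before or after $\beta$. Multiplying by the polynomial $\Delta_v/\prod_a(\lambda_{\gamma_a}-\lambda_\beta)$ gives
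\[
F\cdot\prod_{a=0}^l\Big(\sum_{r\in\Z}\lambda_{\gamma_a}^{-r-1}\lambda_\beta^r\Big)=0 .
\]
Thus $F$ vanishes at $\lambda_{\gamma_0}=\dots=\lambda_{\gamma_l}=\lambda_\beta$, which is the wheel condition.
\end{proof}

\subsection{The character}
Assume \eqref{S}. Let $\Exp$ be the plethystic exponential in $q$ and $z_1,\dots,z_n$. Define $K_v$ by
\begin{equation}\label{eq:K}
\sum_vf_v(q)z^v=\Exp\Big(\sum_{v\ne0}\frac{qK_v(q^{-1})}{1-q}z^v\Big).
\end{equation}
If all $a_{ij}\ge-1$, then $K_v$ is the Kac polynomial of $Q$, by Hua's formula \cite{Hua}.

\begin{proposition}\label{prop:char}
Under \eqref{S}, we have $K_v\in\N[q]$ and $\ch\ft_v=K_v(q)/(1-q)$.
\end{proposition}
\begin{proof}
The space $\ft_v$ is spanned by the brackets $f\cdot[e_{\alpha_1},[\cdots,[e_{\alpha_{m-1}},e_{\alpha_m}]\cdots]]$ with $f\in\C[\lambda]$. By \eqref{eq:quad} at $\hbar=0$, such a bracket vanishes if $f$ is divisible by $\prod_{b>a}(\lambda_{\alpha_a}-\lambda_{\alpha_b})$ for some $a<m$. The common zero set of these products is the small diagonal. Hence $\ft_v$ is finitely generated over $\C[p]$, where $p=|v|^{-1}\sum\lambda_\alpha$, and $\Pi-p^{|v|}$ acts nilpotently on it.

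By Lemma~\ref{lem:Pi}, $\ft_v$ is then free over $\C[p]$, and $\fL_v=\ft_v[p^{-1}]$. Write $\ch\ft_v=k_v(q)/(1-q)$ with $k_v\in\N[q]$. The graded dual of $\fL_v/\ft_v$ has character $qk_v(q^{-1})/(1-q)$. By the PBW theorem, the graded dual of $U(\fL)/U(\fL)\ft$ has the character on the right of \eqref{eq:K}, with $k_v$ in place of $K_v$.

We compute this dual in a second way. For large $k$, we have $(\fL_{\ge k})_w\subset\ft_w$ for all $w\le v$. So Proposition~\ref{prop:dual} applies to the functionals vanishing on $U(\fL)\ft$. Conversely, by Lemma~\ref{lem:pair}, each $F\in\oW_v[\Pi^{-1}]$ defines a functional on $U(\fL)_v$, and this functional determines $F$. It vanishes on $U(\fL)\ft$ if and only if, for every order, the last variable has only positive exponents in the expansion of $F/\Delta_v$. This means $F\in\Pi\oW_v$. By Theorem~\ref{thm:wheel}, $\ch(\Pi\oW_v)=f_v$. Therefore $k_v=K_v$.
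\end{proof}

\section{Shuffle presentation of the Yangian}
In this section we decide when $\Phi$ is injective, and deduce the PBW theorem.

\subsection{Main result}
\begin{theorem}\label{thm:main}
For a symmetrizable Cartan matrix $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ satisfies \eqref{S}.
\item[(ii)] $\Phi\colon Y^+_\hbar(\fg)\to\SH^{\sph}$ is an isomorphism.
\item[(iii)] $\Phi$ is an isomorphism after inverting $\hbar$.
\end{enumerate}
In this case $Y^+_\hbar(\fg)$ is free over $\C[\hbar]$, and
\begin{equation}\label{eq:chY}
\sum_v\ch(Y_v^+)z^v=\frac1{1-q}\Exp\Big(\sum_{v\ne0}\frac{K_v(q)}{1-q}z^v\Big).
\end{equation}
\end{theorem}

Clearly (ii) implies (iii). We prove the other two implications in turn.

\subsubsection{Injectivity}
Assume \eqref{S}, and let $y\in\ker\Phi$ have weight $v$. By Lemma~\ref{lem:pair}, its image in $U(\ft)$ is orthogonal to $\oW_v[\Pi^{-1}]$. By Proposition~\ref{prop:dual} and Lemma~\ref{lem:Pi}, this image is zero. So $y=\hbar y'$, and $y'\in\ker\Phi$ because $\SH$ has no $\hbar$-torsion. Thus $\ker\Phi=\hbar\ker\Phi$. Since the grading is bounded below, $\ker\Phi=0$.

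It follows that $Y^+$ has no $\hbar$-torsion, so it is free, being graded. Formula \eqref{eq:chY} follows from $Y^+/\hbar Y^+=U(\ft)$ and Proposition~\ref{prop:char}.

\subsubsection{The missing relations}
Now let $A$ be arbitrary, and put $\hbar=2$. A \emph{chordless cycle} is a set of vertices of $\Gamma$ whose full subquiver is an oriented cycle. Its \emph{weight} counts its vertices by color.

\begin{lemma}\label{lem:cycle}
If $\Gamma$ has a chordless cycle of weight $v$, then, at $\hbar=2$, the space $\cK_v$ is not contained in the ideal generated by the quadratic relations and the $\cK_w$ with $w<v$.
\end{lemma}
\begin{proof}
Complete at a point $\bc$ for which $P$ is this cycle; then $\fS_\bc$ is trivial. Up to units, the quadratic relations become $\omega_{\beta\alpha}e_<-\omega_{\alpha\beta}e_{<'}$, in the notation of \eqref{eq:quad}.

A proper subset $P'\subset P$ is acyclic, so it has an order $<_0$ in which every arrow goes from a later to an earlier element. Any other order has consecutive elements $\alpha<\beta$ with $\beta<_0\alpha$. Then $\omega_{\beta\alpha}$ is a unit, and $e_<$ is a multiple of $e_{<'}$ modulo the quadratic relations. So the completed module for $P'$ is generated by $e_{<_0}$ modulo these relations. As $\omega_{<_0}$ is a unit, the completed kernel for $P'$ consists of quadratic relations. Completion is exact, so the ideal in the statement completes to the module of quadratic relations for $P$.

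Write the cycle as $\alpha_1\to\dots\to\alpha_m\to\alpha_1$, with indices modulo $m$. Let $<_k$ be the order listing $\alpha_k,\alpha_{k-1},\dots,\alpha_{k+1}$. By \eqref{eq:omega}, $\Psi(e_{<_k})=\varepsilon_k(u_{\alpha_k}-u_{\alpha_{k+1}})$ for a unit $\varepsilon_k$. Hence $y=\sum_k\varepsilon_k^{-1}e_{<_k}$ lies in the completed kernel. Consecutive elements $\alpha<_1\beta$ always satisfy $\beta\to\alpha$. So the coefficient of $e_{<_1}$ in every quadratic relation lies in the maximal ideal of $\cO$, whereas in $y$ it is a unit.
\end{proof}

Suppose that \eqref{S} fails, so that $l=|a_{ij}|\ge2$ and $l'=|a_{ji}|\ge2$ for some $i\sim j$. Put $b=ld_i=l'd_j$. Consider walks in $\Gamma$ which alternate between runs on lines of color $i$ and runs on lines of color $j$. A step in a run adds $2d_i$ or $2d_j$ to the coordinate, and a change of color subtracts $b$.

If $g=\gcd(l,l')>1$, take two runs, of $l/g$ and $l'-l'/g$ steps. If $g=1$, take four runs, of $1$, $1$, $l-1$ and $l'-1$ steps. In both cases the walk closes up. In the second case neither of $d_i,d_j$ divides the other. The two runs of color $i$ differ by $2d_j$ modulo $2d_i$, so they lie on different lines, and similarly for $j$. Thus the walk always has at most $l$ vertices on each line of color $i$, and at most $l'$ on each line of color $j$.

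A shortest oriented cycle on the vertices of this walk is chordless, and involves both colors. If it had a single vertex of color $j$, it would have $l+1$ vertices on one line of color $i$, which is impossible. The same holds with $i$ and $j$ exchanged. So its weight $v$ satisfies $v^i,v^j\ge2$, and is not the weight of a relation \eqref{Y2}. By Lemma~\ref{lem:cycle}, $\Phi$ is not injective at $\hbar=2$. By homogeneity, (iii) fails. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rmk:rank}
For symmetric $A$, the relations of \cite{N1} involve two colors at a time. No such presentation of $\SH^{\sph}$ exists in general. Take $(d_i)=(2,3,2,3)$ and $b_{12}=b_{23}=b_{34}=b_{41}=-6$, with $b_{13}=b_{24}=0$. Then
\[
(1,0),\ (1,4),\ (1,8),\ (2,2),\ (2,8),\ (3,2),\ (3,6),\ (4,0),\ (4,6)
\]
is a chordless cycle. By Lemma~\ref{lem:cycle}, a relation involving all four colors is needed.
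\end{remark}

\subsection{The PBW theorem}
The Yangian $Y_\hbar(\fg)$ \cite{GTL} has generators $x^\pm_{i,r}$ and $\xi_{i,r}$. The $x^+_{i,r}$ satisfy the relations of $Y^+$, and the $x^-_{i,r}$ satisfy those of $Y^-=(Y^+)^{\mathrm{op}}$. The remaining relations are
\begin{equation}\label{eq:Yrel}
\begin{gathered}
{}[\xi_{i,r},\xi_{j,s}]=0,\qquad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},\qquad[\xi_{i,0},x^\pm_{j,s}]=\pm b_{ij}x^\pm_{j,s},\\
[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]=\pm\tfrac12b_{ij}\hbar\,(\xi_{i,r}x^\pm_{j,s}+x^\pm_{j,s}\xi_{i,r}).
\end{gathered}
\end{equation}
Let $Y^0$ be the polynomial algebra over $\C[\hbar]$ on the $\xi_{i,r}$.

\begin{corollary}\label{cor:PBW}
Under \eqref{S}, multiplication $Y^+\otimes Y^0\otimes Y^-\to Y_\hbar(\fg)$ is an isomorphism of $\C[\hbar]$-modules, the tensor products being over $\C[\hbar]$. In particular, $Y^+$ embeds in $Y_\hbar(\fg)$, and $Y_\hbar(\fg)$ is free over $\C[\hbar]$.
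\end{corollary}
\begin{proof}
Let $\widetilde Y$ be defined by \eqref{eq:Yrel} alone. Put $\xi_i(u)=1+\hbar\sum_r\xi_{i,r}u^{-r-1}$, and let $\lambda$ be the operator raising the index $s$ of $x^\pm_{j,s}$. The last two relations say that
\[
\xi_i(u)\,x^\pm_{j,s}=\big(\theta_{ij}^{\pm1}x^\pm_{j,s}\big)\,\xi_i(u),\qquad
\theta_{ij}=\frac{u-\lambda+b_{ij}\hbar/2}{u-\lambda-b_{ij}\hbar/2},
\]
after expanding at $u=\infty$ and dividing the coefficients by $\hbar$. Use \eqref{eq:Yrel} to move the $x^+$ to the left and the $x^-$ to the right. The overlaps $\xi\xi x^+$ and $x^-\xi\xi$ resolve because the operators $\theta$ commute. The overlaps $x^-\xi x^+$ resolve because $[x^+_{j,r},x^-_{j,s}]$ depends only on $r+s$. By the diamond lemma, $\widetilde Y=\cF\otimes Y^0\otimes\cF^{\mathrm{op}}$.

By Theorem~\ref{thm:main}, $\cK$ is the ideal of relations of $Y^+$. Since $\cK_v$ is an $\SH_v$-module, $Y^0\cK\subset\cK Y^0$. Let $y\in\cF_v$, and fix $\alpha\in P$ of color $i$. In $\hbar[y,x^-_{i,s}]$, one letter $x^+_{i,r}$ of $y$ at a time is replaced by the coefficient of $u^{-1}$ in $u^{r+s}\xi_i(u)$. Moving $\xi_i(u)$ to the right produces a factor $\omega_{\alpha\beta}/\omega_{\beta\alpha}$, at $\lambda_\alpha=u$, for each later letter $\beta$. Hence $(\Psi\otimes1)(\hbar[y,x^-_{i,s}])$ is the coefficient of $u^{-1}$ in
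\[
u^s\,\frac{\Psi(y)}{\prod_{\beta\ne\alpha}\omega_{\beta\alpha}}\bigg|_{\lambda_\alpha=u}\otimes\xi_i(u).
\]
So $[\cK,x^-_{i,s}]\subset\cK Y^0$, and $\cK\otimes Y^0\otimes\cF^{\mathrm{op}}$ is a two-sided ideal of $\widetilde Y$. The anti-automorphism exchanging $x^+$ and $x^-$ gives the same for $\cF\otimes Y^0\otimes\cK^{\mathrm{op}}$. The quotient of $\widetilde Y$ by the sum of these ideals is $Y_\hbar(\fg)$, and the claim follows.
\end{proof}

\section{The COHA and the Yangian}
In this section we identify the Yangian with a COHA, without localizing or discarding torsion.

\subsection{The statement}
\begin{theorem}\label{thm:coha}
\leavevmode
\begin{enumerate}
\item[(a)] Under \eqref{S}, there are isomorphisms of graded algebras
\[
Y^+_\hbar(\fg)\cong\cH^+,\qquad Y^+_\hbar(\fg)[\hbar^{-1}]\cong\cH[\hbar^{-1}],
\]
which send $x_{i,r}$ to the class $\lambda^r$ in weight $e_i$.
\item[(b)] For any symmetrizable $A$, the algebra $\cH$ is generated by the $\cH_{e_i}$ if and only if $A$ has finite type. In this case $\cH=\cH^+\cong Y^+_\hbar(\fg)$.
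\end{enumerate}
\end{theorem}

\subsection{Cycles in the Jacobian algebra}
Assume \eqref{S}, and give an arrow $i\to j$ of $\widehat Q$ the degree $b_{ij}$. The algebra $\Jac$ is graded by this degree, and also by the number of non-loop arrows.

\begin{lemma}\label{lem:nil}
Let $V$ be a finite-dimensional $\Jac$-module.
\begin{enumerate}
\item If $V\in M_v^-$, then all nontrivial cycles of degree $\ge0$ have trace zero on $V$.
\item If all cycles of negative degree have trace zero on $V$, then $V\in M_v^+$.
\item If $A$ has finite type, then $V\in M_v^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma$ be a cycle at $i$ containing a non-loop arrow. Use \eqref{eq:comm} to move loops to the left. This writes $\gamma^m=B_i^k\gamma'$, where the cycle $\gamma'$ is a product of at least $m$ blocks $aB_j^r$, with $a\colon j\to j'$ a non-loop arrow and $r<l_{jj'}$. By \eqref{eq:S}, such a block has degree at most $|b_{jj'}|-2d_j\le d_{j'}-d_j-1$. Summing around the cycle gives $\deg\gamma'\le-m$.

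(1) If $\deg\gamma\ge0$, then $2d_ik\ge m$, so $\gamma$ acts nilpotently. For cycles consisting of loops the claim is clear.

(2) By the Cayley--Hamilton theorem, $\tr\gamma^m$ is a linear combination of the $\tr(B_i^r\gamma')$ with $r<v^i$. For large $m$ these cycles have negative degree. So $\tr\gamma^m=0$ for all large $m$, and $\gamma$ acts nilpotently.

(3) Let $N>0$ be a common multiple of the nonzero $b_{ij}$. By \eqref{eq:comm}, $t=\sum_iB_i^{N/d_i}$ is central. The quotient $\Jac/t\Jac$ is a generalized preprojective algebra for the transpose of $A$ \cite[Remark~4.2]{YZ}. In finite type it is finite-dimensional \cite[Theorem~1.7]{GLS}. Thus, for large $m$, the span $\Jac_m$ of the paths with $m$ non-loop arrows satisfies $\Jac_m=t\Jac_m$. The degree is bounded below on $\Jac_m$, and $\deg t>0$. Hence $\Jac_m=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coha}}
(a) The attracting and repelling loci of $\cD$ in $X_v$ are, in some order, the locus where all cycles of negative degree have trace zero and the locus where all cycles of positive degree do. By Lemma~\ref{lem:nil}, they meet $C_v$ in $C_v\cap X_v^+$ and $C_v\cap X_v^-$ respectively. By part (1) of that lemma, the origin is the only fixed point of $C_v$.

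Let $\cB_v$ be the BPS sheaf of Appendix~\ref{app}, and put $L_v^\pm=H_c(X_v^\pm,\cB_v)^\vee$. Since $\cB_v$ is supported on $C_v$, formula \eqref{eq:braden} gives $L_v^+\cong(L_v^-)^\vee$.

Apply \eqref{eq:int} to $M^-$. By \eqref{eq:chH}, its left side is even, with character $\sum f_vz^v$. Comparing with \eqref{eq:K}, we see that $L_v^-$ lies in odd cohomological degrees and has character $q^{1/2}K_v(q^{-1})$. Hence $L_v^+$ is also odd, with character $q^{-1/2}K_v(q)$.

Now apply \eqref{eq:int} to $M^+$. It shows that $\bigoplus_vH_{c,G_v}(M_v^+,\varphi)^\vee$ is even, with character $\Exp\big(\sum K_v(q)z^v/(1-q)\big)$. By evenness, the spectral sequence for $\cD$-equivariant cohomology degenerates. So $\cH^+$ is free over $\C[\hbar]$, and its character is \eqref{eq:chY}.

By Lemma~\ref{lem:loc}, $\cH^+[\hbar^{-1}]\cong\cH[\hbar^{-1}]$, and by Theorem~\ref{thm:torsion} the latter embeds in $\SH[\hbar^{-1}]$. Hence $\cH^+\to\SH$ is injective. Its image contains $\SH^{\sph}$, because $\cH^+_{e_i}=\cH_{e_i}$. By Theorem~\ref{thm:main}, $\SH^{\sph}\cong Y^+$ has the same character as $\cH^+$. So the image equals $\SH^{\sph}$, which proves (a).

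(b) In finite type, \eqref{S} holds and $\varphi$ is supported on $M_v^+$ by Lemma~\ref{lem:nil}(3). So $\cH=\cH^+$, and (a) applies.

Otherwise there is a nonzero $v\in\N^I$ with $\sum b_{ij}v^iv^j\le0$. Let $N>0$ be a common multiple of the nonzero $b_{ij}$, and scale $v$ so that $N$ divides each $v^i$. For $\tau\in\C^\times$, let $B_i$ be semisimple, with the $(N/d_i)$-th roots of $\tau$ as eigenvalues, all of the same multiplicity. Its centralizer has dimension $d_i(v^i)^2/N$.

For $i\sim j$, the eigenvalues of both $B_i^{l_{ij}}$ and $B_j^{l_{ji}}$ are the $(N/d_il_{ij})$-th roots of $\tau$, again equally distributed. So the solutions of \eqref{eq:comm} for the $n_{ij}$ arrows $h^*$ between $i$ and $j$ form a space of dimension $|b_{ij}|v^iv^j/N$. Varying $\tau$ and conjugating, we obtain
\[
\dim J_v\ge1+\dim G_v-\frac1{2N}\sum_{i,j}b_{ij}v^iv^j>\dim G_v .
\]
The class of a top-dimensional component of $J_v$ is thus a nonzero element of $\cH_v$ of negative degree. The subalgebra generated by the $\cH_{e_i}$ lies in nonnegative degrees, so it is proper.\qed

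\medskip
Two questions are not settled here. When \eqref{S} fails, we do not give a complete set of generators of $\ker\Phi$; Remark~\ref{rmk:rank} shows that relations in two colors cannot suffice. We also do not list all the matrices of infinite type for which $\cH$ has $\hbar$-torsion.

\appendix
\section{Review of integrality and hyperbolic localization}\label{app}
We state the two results used in the proof of Theorem~\ref{thm:coha}(a).

For $v\ne0$, let $\cB_v$ be the vanishing cycle sheaf of $\tr W$ on the intersection complex of $X_v$ if $\widehat Q$ has a simple representation of dimension $v$, and zero otherwise. It is a Verdier self-dual, $\cD$-equivariant perverse sheaf, supported on $C_v$. The integrality theorem of Davison and Meinhardt \cite[Theorems A and C]{DM} applies to the symmetric quiver $\widehat Q$ and the Serre subcategories $M^\pm$. It gives isomorphisms of $\N^I\times\Z$-graded vector spaces
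\begin{equation}\label{eq:int}
\bigoplus_vH_{c,G_v}(M_v^\pm,\varphi)^\vee\cong
\Sym\Big(\bigoplus_{v\ne0}H_c(X_v^\pm,\cB_v)^\vee\otimes\C[u][-1]\Big).
\end{equation}
Here $\C[u][-1]$ has one basis vector in each cohomological degree $1,3,5,\dots$, and $\Sym$ obeys the Koszul sign rule.

Let $\C^\times$ act on a normal affine variety $X$, with attracting locus $i_+\colon Z^+\to X$ and repelling locus $i_-\colon Z^-\to X$. Let $\pi_\pm$ be the limit maps to the fixed locus. For an equivariant constructible complex $\cB$, Braden's theorem \cite{Br} states that $\pi_{+!}i_+^*\cB\cong\pi_{-*}i_-^!\cB$. If $\cB$ is self-dual and its support contains at most one fixed point, then taking cohomology gives
\begin{equation}\label{eq:braden}
H_c(Z^+,\cB)\cong H(Z^-,i_-^!\cB)\cong H_c(Z^-,\cB)^\vee .
\end{equation}

\end{document}
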